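\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{The spectral radius of $F$-free subgraphs of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgraph of $G$ is spectral extremal for $F$ if it has the largest spectral radius among the $F$-free subgraphs of $G$. For every nonbipartite, color-critical, strictly $2$-balanced graph $F$, we find the sharp threshold above which the spectral extremal subgraphs of $G(n,p)$ are $(\chi(F)-1)$-partite. We also determine their structure when $F$ is a $k$-fan and $p\to0$, down to the optimal order of $p$.
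\end{abstract}

\section{Introduction}

All graphs here are finite and simple. For a graph $G$ we write $v(G)$, $e(G)$, $\Delta(G)$ and $\chi(G)$ for its order, size, maximum degree and chromatic number. Its \emph{spectral radius} $\lambda(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. A subgraph of $G$ is \emph{spectral extremal} for $F$ if it has maximum spectral radius among the $F$-free subgraphs of $G$.

The spectral Tur\'an problem asks for these subgraphs when $G=K_n$, and its main theme is that they resemble the graphs attaining the Tur\'an number $\mathrm{ex}(n,F)$. Nikiforov \cite{Nik07,Nik09} showed that the answer is the Tur\'an graph $T_{n,r}$ when $\chi(F)=r+1\ge3$, $n$ is large and $F$ is \emph{color-critical}, that is, when deleting some edge lowers $\chi(F)$. Cioab\u{a}, Feng, Tait and Zhang \cite{CFTZ} treated the \emph{$k$-fan} $F_k$, formed by $k$ triangles that share one vertex and are otherwise disjoint. They proved that for large $n$ its spectral extremal graphs have $\mathrm{ex}(n,F_k)$ edges. Wang, Kang and Xue \cite{WKX} extended this to every $F$ with $\mathrm{ex}(n,F)=e(T_{n,r})+O(1)$, settling a conjecture of Cioab\u{a}, Desai and Tait \cite{CDT}.

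For the number of edges, exact theorems of this kind are known to survive when $K_n$ is replaced by the much sparser random graph $G(n,p)$. This line of work began with Babai, Simonovits and Spencer \cite{BSS} for constant $p$, and was continued by Brightwell, Panagiotou and Steger \cite{BPS}. DeMarco and Kahn \cite{DK1,DK2} found the order of the threshold for cliques.

To state the sharp result, let $m_2(F)$ be the maximum of $(e(J)-1)/(v(J)-2)$ over subgraphs $J\subseteq F$ with at least two edges. The graph $F$ is \emph{strictly $2$-balanced} if only $J=F$ attains the maximum. Cliques and odd cycles are examples. For color-critical $F$ with $\chi(F)=r+1$, define $\pi_F>0$ by letting $(\pi_F+o(1))m^{v(F)-2}$ be the number of copies of $F$ in $T_{rm,r}$ plus one edge. Define $p_F=p_F(n)$ by
\[
\pi_F\Big(\frac nr\Big)^{v(F)-2}p_F^{\,e(F)-1}=\Big(2-\frac1{m_2(F)}\Big)\log n .
\]
For instance, $p_{K_3}=\sqrt{3\log n/n}$. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

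\begin{theorem}[Hoshen, Samotij and Zhukovskii \cite{HS,HSZ}]\label{edge}
Let $F$ be color-critical and strictly $2$-balanced with $\chi(F)=r+1\ge3$, and let $\varepsilon>0$. If $p\ge(1+\varepsilon)p_F$, then whp every $F$-free subgraph of $G(n,p)$ with the most edges is $r$-partite. If $1/n\ll p\le(1-\varepsilon)p_F$, then whp this fails.
\end{theorem}

We know of no exact spectral result for sparse random hosts, even for triangles. Our main theorem shows that the spectral problem has the same sharp threshold.

\begin{theorem}\label{main}
Let $F$ be color-critical and strictly $2$-balanced with $\chi(F)=r+1\ge3$, and let $0<\varepsilon<1$.
\begin{enumerate}[(i)]
\item If $p\ge(1+\varepsilon)p_F$, then whp every spectral extremal subgraph of $G(n,p)$ for $F$ is $r$-partite.
\item If $n^{-1+\varepsilon}\le p\le(1-\varepsilon)p_F$, then whp none of them is $r$-partite.
\end{enumerate}
\end{theorem}

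The method also applies to graphs that are not color-critical. An \emph{$r$-cut} of $G$ is a map $\sigma:V(G)\to[r]=\{1,\dots,r\}$, and $G_\sigma$ is the spanning subgraph formed by the edges $uv$ with $\sigma(u)\ne\sigma(v)$. The next theorem covers the whole class studied in \cite{WKX}.

\begin{theorem}\label{bounded}
Let $r\ge2$ and suppose that $\mathrm{ex}(n,F)=e(T_{n,r})+O(1)$. If $p\ge n^{-1/(3e(F))}$, then whp every spectral extremal subgraph of $G=G(n,p)$ for $F$ differs in $O(1)$ edges from $G_\sigma$ for some $r$-cut $\sigma$.
\end{theorem}

For fans we get an exact answer. Let $f_k$ be the largest size of a graph whose maximum degree and matching number are both below $k$. By \cite{AHS}, $f_k=k^2-k$ for odd $k$ and $f_k=k^2-\frac32k$ for even $k$. The extremal $F_k$-free subgraphs of $K_n$ have $f_k$ more edges than $T_{n,2}$ \cite{EFGG,CFTZ}. In a sparse random host the surplus over a cut is twice as large.

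\begin{theorem}\label{fan}
Let $k\ge2$ and $G=G(n,p)$.
\begin{enumerate}[(i)]
\item If $4(\log n/n)^{1/(2k)}\le p=o(1)$, then whp every spectral extremal subgraph for $F_k$ consists of $G_\sigma$, for some $2$-cut $\sigma$, together with exactly $f_k$ edges inside each of the two parts.
\item If $n^{-1/2}\le p\ll(\log n/n)^{1/(2k)}$, then for every constant $C$, whp no such subgraph can be made bipartite by deleting $C$ edges.
\end{enumerate}
\end{theorem}

The spectral radius also rewards irregular degrees, and we do not claim that the cuts in these theorems are maximum cuts. The proofs in \cite{DK2,HS,HSZ} rest on the rigidity of maximum cuts, which uses the fact that a new edge adds exactly $0$ or $1$ to the size of every cut. This is false for $\lambda$. We show instead that the nearly optimal cuts induce few partitions on a given set of vertices. The idea of controlling optimal cuts by adding random edges comes from \cite{BPS,DK2,HSZ}, and the division into large and small internal degrees follows \cite{DK2,HS}.

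\section{Some Lemmas}

Throughout, $F$ is a fixed graph without isolated vertices, $\chi(F)=r+1\ge3$ and $\beta=1-1/r$. We put
\[
V=[n],\qquad d=np,\qquad \tau=d^{-1/3},
\]
and we assume that $n$ is large and $d\ge n^a$ for a constant $a>0$. A graph on $V$ is identified with its edge set. Implicit constants may depend on $F$, $a$ and previously fixed constants. The all-ones vector and matrix are $\one$ and $\bJ$.

We need the sparse stability theorem. The form below is due to Samotij, building on Conlon and Gowers \cite{CG} and Schacht \cite{Sch}.

\begin{theorem}[Samotij \cite{Sam}]\label{sam}
For every $\delta>0$ there are $\varepsilon,C>0$ such that the following holds with probability $1-e^{-\Omega(n^2p)}$ when $p\ge Cn^{-1/m_2(F)}$. Every $F$-free subgraph of $G(n,p)$ with at least $(\beta-\varepsilon)\binom n2p$ edges becomes $r$-partite after deleting at most $\delta n^2p$ edges.
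\end{theorem}

We also use four known inequalities. Part (c) is the exponential moment bound of \cite{BLM} for the combinatorial entropy $\log_rZ$, evaluated at $\log r$.

\begin{lemma}\label{tools}
\begin{enumerate}[(a)]
\item {\rm(Janson, see \cite{JLR})} Suppose that a random set contains its elements independently. Let $\mu$ be the expected number of members of a given family that it contains, and let $\Gamma$ be the expected number of ordered pairs of distinct intersecting members that it contains. The probability that it contains no member is at most $\min\{e^{-\mu+\Gamma/2},e^{-\mu^2/(\mu+\Gamma)}\}$.
\item {\rm(Sudakov, see \cite{BLMbook})} If $Z_1,\dots,Z_N$ are centered and jointly Gaussian with $\E(Z_i-Z_j)^2\ge s^2$ for $i\neq j$, then $\E\max_iZ_i=\Omega(s\sqrt{\log N})$.
\item {\rm(Boucheron, Lugosi and Massart \cite{BLM})} Let $\cC$ be a nonempty family of maps $V\to[r]$, let $v_1,\dots,v_m$ be independent random vertices, and let $Z$ be the number of distinct sequences $(\sigma(v_1),\dots,\sigma(v_m))$ with $\sigma\in\cC$. Then $\E Z\le\exp((r-1)\E\log_rZ)$.
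\item {\rm(Lei and Rinaldo \cite{LR})} If the edges of a graph on $V$ appear independently with probabilities at most $2p$, and $d\ge\log n$, then its adjacency matrix satisfies $\|A-\E A\|=O(\sqrt d)$ with probability at least $1-n^{-10}$.
\end{enumerate}
\end{lemma}

Fix a large absolute constant $C_0$. A graph $G$ on $V$ is \emph{tame} if all its degrees lie in $[(1-\tau)d,(1+\tau)d]$ and $\|A(G)-p\bJ\|\le C_0\sqrt d$. Note that $C_0\sqrt d\le\tau d$. By Lemma~\ref{tools}(d) and Chernoff's bound, $G(n,p)$ is tame with probability $1-O(n^{-10})$.

From now on a \emph{cut} is an $r$-cut, and its parts are $V_i=\sigma^{-1}(i)$. A pair of vertices is \emph{crossing} if it meets two parts and \emph{internal} otherwise. For $H\subseteq G$ define
\[
\Lambda(H)=\frac n2\max\Big\{\lambda(H),\frac d3\Big\},\qquad b(G)=\max_\sigma\Lambda(G_\sigma),\qquad \df(H)=b(G)-\Lambda(H).
\]
Let $\cC_t(G)$ be the set of cuts $\sigma$ with $\df(G_\sigma)\le t$. A \emph{Perron vector} of $H$ is a nonnegative eigenvector $\bx$ for $\lambda(H)$ with $\|\bx\|^2=n$, and $\bar x\le1$ denotes the mean of its entries. If $\lambda(H)\ge d/3$, the Rayleigh quotient gives, for every graph $H'$ on $V$,
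\begin{equation}\label{ray}
\Lambda(H')\ge\Lambda(H)+\sum_{uv\in H'\setminus H}x_ux_v-\sum_{uv\in H\setminus H'}x_ux_v .
\end{equation}

\begin{lemma}\label{flat}
Let $G$ be tame, $M=A(G)/d$, $j_0=\lceil1+3/a\rceil$ and $K=2\cdot3^{j_0}$.
\begin{enumerate}[(a)]
\item Every entry of $M^{j_0}$ is $(1+O(\tau))/n$.
\item If $H\subseteq G$ and $\lambda(H)\ge d/3$, then the entries of a Perron vector of $H$ are at most $K$. Deleting an edge from any subgraph of $G$ lowers $\Lambda$ by at most $K^2$. If $G'\subseteq G$ and $|G\setminus G'|\le s$, then $\cC_t(G)\subseteq\cC_{t+K^2s}(G')$ and $\cC_t(G')\subseteq\cC_{t+K^2s}(G)$.
\item We have $b(G)=(\beta+O(\tau))nd/2$. If $H\subseteq G_\sigma$ and $\df(H)\le\zeta nd$ with $\tau\le\zeta=o(1)$, then $\bar x=1-O(\zeta)$ and every part of $\sigma$ has $(1/r+O(\sqrt\zeta))n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $E=M-\bJ/n$. Then
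\[
M^{j_0}=E^{j_0}+\frac1n\sum_{i=0}^{j_0-1}(M^{j_0-1-i}\one)(E^i\one)^T .
\]
The entries of $E^{j_0}$ have absolute value at most $\tau^{j_0}\le\tau/n$, and those of $M^i\one$ are $1+O(\tau)$. The entries of $E\one$ are $O(\tau)$, and the absolute row sums of $E$ are at most $3$. So the entries of $E^i\one$ are $O(\tau)$ for $i\ge1$, and (a) follows.

(b) Entrywise, $\bx=\lambda(H)^{-j_0}A(H)^{j_0}\bx\le3^{j_0}M^{j_0}\bx\le K\one$. The rest follows from \eqref{ray} and the monotonicity of $\Lambda$.

(c) Replacing the diagonal blocks of $A(G)-p\bJ$ on the parts of $\sigma$ by zero gives a matrix of norm at most $2\tau d$. Hence for any $H\subseteq G_\sigma$, with $s_i=\frac1n\sum_{v\in V_i}x_v$,
\[
\frac{\lambda(H)}d\le\bar x^2-\sum_is_i^2+2\tau=\beta\bar x^2-\sum_i\Big(s_i-\frac{\bar x}r\Big)^2+2\tau .
\]
On the other hand, $b(G)\ge\max_\sigma|G_\sigma|\ge\beta|G|$. This gives the estimate for $b(G)$. If $\df(H)\le\zeta nd$, it also gives $\bar x=1-O(\zeta)$ and $s_i=1/r+O(\sqrt\zeta)$. Finally, $\|\bx-\one\|^2=2n(1-\bar x)$, so $|V_i|/n=s_i+O(\sqrt\zeta)$.
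\end{proof}

The next lemma shows that small eigenvector entries and missing crossing edges both cost spectral radius.

\begin{lemma}\label{low}
Let $G$ be tame, and let $H\subseteq G_\sigma$ have Perron vector $\bx$. If $0<\delta\le\frac12$ and $\tau+\df(H)/(nd)=o(\delta^4)$, then only $O(\df(H)/(\delta^3d))$ vertices have $x_v<1-\delta$. If $\df(H)=o(nd)$, then $|G_\sigma\setminus H|=O(\df(H))$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(H)$ and $\xi=\delta/(12j_0)$. We have $d/3\le\lambda\le(\beta+2\tau)d$. For each $v$, let $V_{i(v)}$ be a part in which the $G$-neighbors of $v$ have the least total $\bx$-weight. Let $\lambda y_v$ be the total weight of its $G$-neighbors outside that part. Then $(Mx)_v-O(\tau)\le y_v=O(1)$. Put $Z=\{v:y_v\ge x_v+\xi\}$.

Take any $Z'\subseteq Z$ with $|Z'|\le c\xi^2n$, where $c$ is a small constant. Form $H'$ from $H$ by deleting all edges at $Z'$ and joining each $v\in Z'$ to its $G$-neighbors outside $Z'\cup V_{i(v)}$. Then $H'$ is $r$-partite. Let $\bx'$ agree with $y$ on $Z'$ and with $\bx$ elsewhere, so that $\|\bx'\|^2\le2n$. The deleted edges contribute at most $2\lambda\sum_{Z'}x_v^2$ to $\bx^TA(H)\bx=\lambda n$. The new edges contribute $2\lambda\sum_{Z'}y_v^2-O(e(G[Z']))$ to $\bx'^TA(H')\bx'$. Therefore
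\[
\bx'^TA(H')\bx'-\lambda\|\bx'\|^2\ge\lambda\sum_{v\in Z'}(y_v^2-x_v^2)-O\big(p|Z'|^2+\tau d|Z'|\big)\ge\frac{\lambda\xi^2}2|Z'| .
\]
It follows that $\df(H)\ge\Lambda(H')-\Lambda(H)\ge\lambda\xi^2|Z'|/8$. In particular every such $Z'$ has size $o(\xi^2n)$. So $Z'=Z$ is allowed, and $|Z|=O(\df(H)/(\delta^2d))$.

By the definition of $Z$ we have $\bx\ge M\bx-2\xi\one-2K\one_Z$. Iterating $j_0$ times and using Lemma~\ref{flat}(a) and (c), we obtain
\[
\bx\ge\Big(1-\frac\delta2\Big)\one-2K\sum_{i<j_0}M^i\one_Z .
\]
The subtracted vector is nonnegative and its entries sum to $O(|Z|)$. Thus only $O(|Z|/\delta)$ of them exceed $\delta/2$, which proves the first assertion.

For the second, take $\delta=\frac12$. Only $O(\df(H))$ edges of $G$ meet a vertex with $x_v<\frac12$. By \eqref{ray} with $H'=G_\sigma$, at most $4\df(H)$ other edges lie in $G_\sigma\setminus H$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}

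Let $G=G(n,p)$, and let $\iota(H)$ be the least number of edges whose deletion makes $H$ $r$-partite. The argument has the following steps.

\begin{itemize}
\item A spectral extremal subgraph $H$ has $\iota(H)=o(nd)$. Its maximum cut is nearly optimal for $\Lambda$, and $H$ misses few crossing edges of $G$.
\item The nearly optimal cuts induce few partitions on a given vertex set. Otherwise, adding random edges at that set would raise $b(G)$ too much.
\item Consequently, the lower tail estimates that hold for one fixed cut hold for all nearly optimal cuts at once, with almost the same exponent.
\item Above $p_F$, these estimates turn the internal edges of $H$ into a copy of $F$. Below $p_F$, a counting argument finds an internal edge that can be added safely.
\end{itemize}

\begin{lemma}\label{stab}
If $p\gg n^{-1/m_2(F)}$, then whp every spectral extremal subgraph $H$ has $\iota(H)=o(nd)$, and its Perron vectors satisfy $\|\bx-\one\|^2=o(n)$.
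\end{lemma}

\begin{proof}
Apply Theorem~\ref{sam} to $G[U]$ for all sets $U$ of linear size, and take a union bound. Together with tameness, this shows that whp every $F$-free subgraph of every $G[U]$ has at most $\beta p|U|^2/2+o(nd)$ edges.

Since each $G_\sigma$ is $F$-free, $\lambda(H)\ge(\beta-o(1))d$. Put each $v$ into $U$ independently with probability $x_v/K$. Taking expectations in the bound on $e(H[U])$ gives $\lambda(H)\le(\beta\bar x^2+o(1))d$. Hence $\bar x=1-o(1)$ and $\|\bx-\one\|^2=o(n)$. So $2|H|=\one^TA(H)\one=(1-o(1))n\lambda(H)$, and Theorem~\ref{sam} applies to $H$.
\end{proof}

Fix a constant $C\ge0$ and a sequence $\zeta=o(1)$. Call an $F$-free subgraph $H\subseteq G$ a \emph{candidate} if
\[
0<\iota(H)\le\zeta nd\qquad\text{and}\qquad\df(H)\le C\iota(H).
\]
For a candidate $H$, choose a cut $\sigma$ maximizing $|H_\sigma|$, and put
\[
I=H\setminus G_\sigma,\qquad D=G_\sigma\setminus H .
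\]
Then $|I|=\iota(H)$, and each vertex $v$ has at least $d_I(v)$ neighbors in $H$ in every part. If $G$ is tame, then $\df(H\setminus I)\le(C+K^2)|I|$. So Lemmas~\ref{flat} and~\ref{low} give
\begin{equation}\label{cand}
\df(G_\sigma)+|D|\le C_1|I|,\qquad |V_i|=(1/r+o(1))n\quad(i\in[r]),
\end{equation}
where $C_1$ depends only on $C$, $a$ and $r$. We shall show that above the threshold there is no candidate.

Up to and including Lemma~\ref{none}, assume that $p\le1-\varepsilon_0$ for a constant $\varepsilon_0>0$. Put
\[
L=n^{a/(100e(F))},\qquad m_0=\begin{cases}1&\text{if }p\le1/L,\\ L^2&\text{otherwise.}\end{cases}
\]
The following lemma is the key step.

\begin{lemma}\label{patterns}
Let $m_0\le m\le nL$, and fix $X\subseteq V$ with $|X|\le m$. Let $N$ be the number of distinct unlabeled partitions of $X$ induced by the cuts in $\cC_m(G)$. Then
\[
\E\big[\one_{\{G\text{ tame}\}}\log N\big]\le mL^{-1/3}.
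\]
\end{lemma}

\begin{proof}
For a pair $e$ put $w_e=|e\cap X|L/n$. Let $S$ contain each non-edge $e$ of $G$ independently with probability $w_e/(1-p)$, and let $G^+=G\cup S$. The edges of $G^+$ appear independently with probabilities $p+w_e$, so $G^+$ is also tame with probability $1-O(n^{-10})$.

\medskip
{\bf Claim 1}: $\E[b(G^+)-b(G)]\le\beta L|X|+O(m)$.

If $G^+$ is tame, choose $\sigma\in\cC_0(G^+)$ and a Perron vector $\bx$ of $G^+_\sigma$, using a fixed rule after a uniformly random relabeling of $V$. Otherwise put $\bx=0$. Given $G^+$, its edge $e$ lies in $S$ with probability at most $|e\cap X|L/d$. So for tame $G^+$, by \eqref{ray} and the eigenvector equation, the conditional expectation of $b(G^+)-b(G)$ is at most
\[
\frac Ld\sum_{v\in X}\ \sum_{u:\,uv\in G_\sigma^+}x_ux_v\le(\beta+2\tau)L\sum_{v\in X}x_v^2 .
\]
Exchanging two vertices $v,v'$ alters fewer than $2n$ edge probabilities, each by $L/n$. The two laws have relative entropy $O(L^2/d)$, and hence total variation distance $O(L/\sqrt d)$. As $\bx\le K\one$, we get $\E x_v^2\le\E x_{v'}^2+O(L/\sqrt d)$. Averaging over $v'$ gives $\E x_v^2\le1+O(L/\sqrt d)$. Since $L\le d^{1/100}$, Claim 1 follows.

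\medskip
Now condition on a tame $G$, write $\E'$ for expectation over $S$, and put
\[
\Psi=\E'\max_{\sigma\in\cC_m(G)}\big(|S_\sigma|-\E'|S_\sigma|\big)\ge0 .
\]

{\bf Claim 2}: $\E'[b(G^+)-b(G)]\ge\beta L|X|+\Psi-O(m)$.

Let $B_\sigma=\{(v,u)\in X\times V:\sigma(v)\ne\sigma(u)\}$. For $X'\subseteq X$ and $V'\subseteq V$, the number of adjacent pairs in $X'\times V'$ differs from $p|X'||V'|$ by at most
\begin{equation}\label{rect}
\min\big\{2dm,\ C_0\sqrt{dmn}\big\}=O(mn/L).
\end{equation}
This is where we use $m\ge m_0$. The set $B_\sigma$ is a disjoint union of $O(1)$ such products. Thus, for $\sigma\in\cC_m(G)$, Lemma~\ref{flat}(c) gives
\[
\E'|S_\sigma|=L|B_\sigma|/n+O(m)=\beta L|X|+O(m).
\]
By Lemma~\ref{low}, all but $O(mL^3/d)$ entries of a Perron vector of $G_\sigma$ are at least $1-1/L$. So \eqref{ray} yields
\[
b(G^+)-b(G)\ge\max_{\sigma\in\cC_m(G)}|S_\sigma|-m-\frac{2|S|}L-O\Big(\frac{mL^3\Delta(S)}d\Big).
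\]
Since $\E'|S|=O(Lm)$ and $\E'\Delta(S)=O(L)$, Claim 2 follows.

\medskip
{\bf Claim 3}: $\log N=O\big((\Psi+m)L^{-1/2}\log n\big)$.

We may assume that $N\ge2$. Let $\kappa\ge1$ be the largest integer with $N\ge2^\kappa(rn)^{\kappa-1}$, so that $\log N=O(\kappa\log n)$. Given $\sigma,\sigma'\in\cC_m(G)$, say that $v\in X$ is \emph{moved} if its part in $\sigma$ and its part in $\sigma'$ have symmetric difference at least $n/(4r)$. All parts have at least $n/(2r)$ vertices. Hence two unmoved vertices share a part in $\sigma$ if and only if they do so in $\sigma'$. For a given $\sigma$, the cuts $\sigma'$ with fewer than $\kappa$ moved vertices therefore induce at most $(rn)^{\kappa-1}$ partitions of $X$. We can thus choose greedily $2^\kappa$ cuts in $\cC_m(G)$, any two of which satisfy $|B_\sigma\triangle B_{\sigma'}|\ge\kappa n/(4r)$.

For two of these cuts, \eqref{rect} shows that $|S_\sigma|-|S_{\sigma'}|$ has variance at least $L\kappa/(8r)-O(m)$. If $L\kappa=O(m)$ we are done, so assume that all these variances are at least $L\kappa/(16r)$. Replace the centered indicators of the events $e\in S$ by independent centered Gaussians with the same variances. By Lemma~\ref{tools}(b), the expected maximum over the chosen cuts is then at least $c\kappa\sqrt L$, with $c>0$ constant.

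We bound the effect of this replacement by Lindeberg's method, as in \cite{Cha}. For $s>0$ consider
\[
\Phi(y)=\frac1s\log\sum_\sigma\exp\Big(s\sum_{e\text{ crossing }\sigma}y_e\Big),
\]
where $\sigma$ runs over the chosen cuts. This is within $\kappa/s$ of the maximum of the inner sums, and $|\partial^3\Phi/\partial y_e^3|\le s^2$. In both models the third absolute moments of the variables sum to $O(Lm)$. By Taylor's theorem, replacing the variables one at a time changes $\E'\Phi$ by $O(s^2Lm)$. Taking $s=2/(c\sqrt L)$ gives $\Psi\ge c\kappa\sqrt L/2-O(m)$, which proves Claim 3.

\medskip
We always have $b(G^+)\ge b(G)$. So Claims 1 and 2 give $\E[\one_{\{G\text{ tame}\}}\Psi]=O(m)$, and Claim 3 completes the proof.
\end{proof}

Let $v_1,\dots,v_m$ be independent uniform vertices, and let $Z_m$ be the number of distinct sequences $(\sigma(v_1),\dots,\sigma(v_m))$ with $\sigma\in\cC_m(G)$. Call $G$ \emph{typical} if it is tame and
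\[
\E_{v_1,\dots,v_m}Z_m\le\exp\big(r^2+4rm/\log n\big)\qquad\text{for all integers }m\ge m_0 .
\]

\begin{corollary}\label{typical}
The graph $G$ is typical whp.
\end{corollary}

\begin{proof}
Take $X=\{v_1,\dots,v_m\}$. By Lemma~\ref{patterns} and Markov's inequality, whp $\E_X\log N\le m/\log n$ for all powers of two $m\in[m_0,2n\log n]$. As $Z_m\le r!N$, Lemma~\ref{tools}(c) gives $\E_XZ_m\le\exp(r^2+2rm/\log n)$ for these $m$. The other values $m\le n\log n$ follow by monotonicity, and for larger $m$ we use $Z_m\le r^n$.
\end{proof}

We next turn this into a lower tail estimate. An \emph{extension system} consists of a set $R\subseteq V$ of \emph{roots}, a map $\sigma_0:R\to[r]$, a graph $Q$ on $V$, and a nonempty finite family $\cA$ of graphs on $V$, with repetitions allowed. Each member of $\cA$ has $h\ge1$ edges, none of them in $Q$. Each member $A$ also carries a condition on the values of a cut at the ends of its edges, and a cut \emph{selects} $A$ if it meets that condition. Unless we say otherwise, the condition is that all edges of $A$ are crossing.

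Given $\theta,\mu,\ell$, the system \emph{fails} if $G$ is typical, $Q\subseteq G$, and some $\sigma\in\cC_\mu(G)$ extending $\sigma_0$ has both of these properties:
\begin{itemize}
\item it selects at least $\theta|\cA|$ members;
\item some set of at most $\ell$ edges meets every selected member contained in $G$.
\end{itemize}

\begin{lemma}\label{transfer}
Fix positive integers $h,s$ and numbers $\theta,z,\gamma\in(0,1)$. Let $\eta>0$ be a sufficiently small constant and $q=\min\{p,\eta\}$. For an extension system put $\mu_0=|\cA|q^h$ and $\Gamma=\sum q^{|A\cup A'|}$, summed over ordered pairs of distinct members that share an edge. Suppose that
\begin{enumerate}[(a)]
\item a uniformly random member can be coupled with a random $s$-tuple of vertices that contains all non-root ends of its edges and takes each value with probability at most $(1+\eta)n^{-s}$;
\item $\max\{m_0,\log n\}\le\mu\le\mu_0$ and $\mu\Gamma\le\eta\mu_0^2$.
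\end{enumerate}
Then, for large $n$, the system fails with probability at most
\[
p^{|Q|}z^{-\ell}\exp\big(-((1-z)\theta-\gamma)\mu\big).
\]
\end{lemma}

\begin{proof}
Write $G=G_1\cup G_2$ as a union of independent binomial random graphs, with $G_1=G(n,q)$. Mark each member independently with probability $\rho=\mu/\mu_0$, and call it \emph{active} if it is marked and lies in $G_1$. By Lemma~\ref{tools}(a) and hypothesis (b),
\begin{equation}\label{void}
\PP(Q\subseteq G\text{ and no member is active})\le p^{|Q|}e^{-(1-\eta)\mu}.
\end{equation}

Put $\gamma'=\gamma/4$, $T=\lceil32\mu/\gamma'\rceil$ and $t=(1+8hK^2)\mu$. For a graph $G'$ on $V$, let $\cF(G')$ be the set of cuts in $\cC_t(G')$ that extend $\sigma_0$ and select at least $\theta|\cA|$ members. Let $B_1,\dots,B_T$ be independent uniform members, and let $P_\sigma\subseteq[T]$ be the set of $i$ such that $\sigma$ selects $B_i$. Call $G'$ \emph{good} if the expected number of distinct sets $P_\sigma$ with $\sigma\in\cF(G')$ is at most $e^{\gamma'\mu}$.

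\medskip
{\bf Claim}: If $G'$ is good and $0\le j\le8\mu$, then
\[
\E\max_{\sigma\in\cF(G')}z^{|P_\sigma\cap[j]|}\le2e^{\gamma'\mu}\big(1-(1-z)\theta+\gamma'\big)^j ,
\]
where an empty maximum is $0$.

We use the double sample argument of Vapnik and Chervonenkis \cite{VC}. Expose $B_1,\dots,B_j$ and fix a maximizing $\sigma$. Since $j\le\gamma'T/4$, Chebyshev's inequality gives $|P_\sigma|\ge(\theta-\gamma')T$ with conditional probability at least $\frac12$. The left side is therefore at most $2\E\sum_Pz^{|P\cap[j]|}$, where $P$ runs over the distinct sets $P_\sigma$ of at least this size. By exchangeability we may replace $[j]$ by an independent uniform $j$-subset of $[T]$. By Maclaurin's inequality, each term then has expectation at most $(1-(1-z)|P|/T)^j$. This proves the claim.

\medskip
Let $A_1,\dots,A_j$ be a maximal collection of edge-disjoint active members. The probability that $Q\subseteq G$ and $j>8\mu$ is at most $p^{|Q|}\mu^{\lceil8\mu\rceil}/\lceil8\mu\rceil!\le p^{|Q|}e^{-8\mu}$.

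Suppose that $j\le8\mu$ and that the system fails through $\sigma$. Then $\sigma$ selects at most $\ell$ of the $A_i$. Put $G_1'=G_1\setminus\bigcup_iA_i$ and $G'=G_1'\cup G_2$. Then $Q\subseteq G'$, and no marked member lies in $G_1'$. By Lemma~\ref{flat}(b), $\sigma\in\cF(G')\subseteq\cC_{2t}(G)$. Put $m=\lceil\max\{2t,sT\}\rceil=O(\mu)$. By hypothesis (a) and typicality, the expected number of sets $P_{\sigma'}$ with $\sigma'\in\cF(G')$ is at most
\[
(1+\eta)^T\exp(r^2+4rm/\log n)\le e^{\gamma'\mu}.
\]
So $G'$ is good.

We now sum over all possible $G_1'$, $G_2$ and $\{A_1,\dots,A_j\}$. Adding the $A_i$ to $G_1'$ multiplies its probability by $(q/(1-q))^{hj}$. They are all marked with probability $\rho^j$, independently of the marks of the members inside $G_1'$. For a good $G'$, the claim shows that at most
\[
\frac{|\cA|^j}{j!}\cdot2z^{-\ell}e^{\gamma'\mu}\big(1-(1-z)\theta+\gamma'\big)^j
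\]
sets $\{A_1,\dots,A_j\}$ have at most $\ell$ members selected by some cut in $\cF(G')$. Summing over $j$, and then over $G_1'$ and $G_2$ by means of \eqref{void}, we get at most
\[
2p^{|Q|}z^{-\ell}\exp\Big(-(1-\eta)\mu+\gamma'\mu+\frac{1-(1-z)\theta+\gamma'}{(1-\eta)^h}\,\mu\Big).
\]
For small $\eta$ and large $n$ the lemma follows.
\end{proof}

One way to check hypothesis (b) is the following. Suppose that the members are the images $\psi(F_0)$ of a fixed graph $F_0$ under a family of embeddings. For a nonempty edge set $J\subseteq F_0$, let $c_J$ be the probability that two independent uniform embeddings from the family agree on $V(J)$. Then
\begin{equation}\label{collision}
\frac{\mu_0+\Gamma}{\mu_0^2}=O\Big(\sum_Jc_J\,p^{-e(J)}\Big).
\end{equation}
Indeed, if $\psi(F_0)\cap\psi'(F_0)=\psi(J)=\psi'(J')$, then $\psi=\psi'\circ\varphi$ on $V(J)$ for an isomorphism $\varphi:J\to J'$. For each $\varphi$ this has probability at most $\sqrt{c_Jc_{J'}}$, by the Cauchy--Schwarz inequality.

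We first deal with vertices of large internal degree.

\begin{lemma}\label{high}
Suppose that $F-y_0$ is $r$-colorable for some vertex $y_0$, and that $p\gg n^{-1/m_2(F)}$. Fix $\delta>0$. Then whp, for every candidate, fewer than half of the edges of $I$ meet $W=\{v:d_I(v)\ge\delta d\}$.
\end{lemma}

\begin{proof}
Suppose that $G$ is typical and that some candidate violates the conclusion. Then $|I|=O(|W|d)$ and $|W|\le2|I|/(\delta d)=o(n)$. By tameness, $e(G[W])=o(|W|d)$. Hence there is a set $U\subseteq W$ of $u\ge|W|/2$ vertices such that each $v\in U$ has, for each $i$, a set $N_i(v)\subseteq V_i\setminus W$ of $\lceil\delta d/2\rceil$ neighbors in $H$.

These sets define an extension system. Let $Q$ consist of the edges from each $v\in U$ to the sets $N_i(v)$. Let $R$ be the union of these sets, with $\sigma_0=i$ on $N_i(v)$. Fix a proper $r$-coloring $\phi$ of $F-y_0$. There is a member $\psi(F-y_0)$ for each $v\in U$ and each injection $\psi:V(F-y_0)\to V\setminus U$ that sends every neighbor $y$ of $y_0$ into $N_{\phi(y)}(v)$.

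Hypothesis (a) holds because $u=o(n)$. The cut $\sigma$ selects at least a fraction $\theta=(3r)^{-v(F)}$ of the members. A selected member inside $G\setminus D$ would complete a copy of $F$ in $H$. By \eqref{cand}, the system therefore fails with $\ell=O(ud)$ and $\mu=C_2ud$, for any large constant $C_2$.

To check (b), we use only that $Q$ lies in some tame graph, with adjacency matrix $A=p\bJ+E$. For each fixed integer $i\ge0$,
\[
\sum_{v,v'\in U}\big((A^2)_{vv'}\big)^i=O\big(u^2(np^2)^i+ud^i\big).
\]
For $i=0$ this is trivial, and for $i=1$ the left side is $\|A\one_U\|^2$. For $i\ge2$, note that $(A^2)_{vv'}\le2np^2+|(E^2)_{vv'}|$ and that each row of $E^2$ has Euclidean norm $O(d)$. Consequently, if $J\subseteq F-y_0$ covers $i$ neighbors of $y_0$, then
\[
c_J\,p^{-e(J)}=O\Big(\frac{u^2(np^2)^i+ud^i}{u^2d^{2i}n^{v(J)-i}p^{e(J)}}\Big)
=O\Big(\frac1{n^{v(J)}p^{e(J)}}+\frac1{u\,n^{v(J)}p^{e(J)+i}}\Big).
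\]
Since $p\gg n^{-1/m_2(F)}$, we have $n^{v(J)}p^{e(J)}\ge nd\gg ud$. Considering $J$ together with its $i$ edges to $y_0$, we also have $n^{v(J)}p^{e(J)+i}\gg d$. Thus \eqref{collision} is $o(1/(ud))$, and (b) holds for every constant $C_2$.

For a given $u$, the sum of $p^{|Q|}$ over all choices of $U$ and the $N_i(v)$ is at most $n^ue^{rdu}$. By Lemma~\ref{transfer} with $z=\frac12$ and $\gamma=\theta/4$, the probability that one of these systems fails is at most $\sum_{u\ge1}\exp(O(ud)-\theta C_2ud/4)$. This is $o(1)$ for large $C_2$.
\end{proof}

When the conclusion of Lemma~\ref{high} holds, one part, say $V_1$, contains at least $|I|/(2r)$ edges of $I$ that avoid $W$. By Vizing's theorem they split into $\lceil\delta d\rceil$ matchings. Taking edges from the largest matchings, we find for any constant $B>0$ a graph $Q\subseteq I$ inside $V_1$ with
\begin{equation}\label{thin}
|Q|=\Big\lceil\frac{B|I|}{\log n}\Big\rceil,\qquad \Delta(Q)\le\frac{3rB\delta d}{\log n},\qquad |Q|\log n=o(nd).
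\end{equation}

\begin{lemma}\label{none}
Let $F$ be as in Theorem~\ref{main} and $(1+\varepsilon)p_F\le p\le1-\varepsilon_0$. Then whp there is no candidate.
\end{lemma}

\begin{proof}
The constants $B$ and $\delta$ are chosen below. Whp every candidate yields a graph $Q$ as in \eqref{thin}. Given such a $Q$, take $R=V(Q)$ and $\sigma_0\equiv1$. Form a member $F'-e$ for each $e\in Q$ and each copy $F'\ni e$ of $F$ in $K_n$ whose vertex set spans no other edge of $Q$.

The last restriction removes a fraction $O(\Delta(Q)/n)=o(1)$ of the copies through $e$. So hypothesis (a) holds and $|\cA|=\Theta(|Q|n^{v(F)-2})$. There is a constant $\theta_0=\theta_0(F)\in(0,1]$ such that the cut of the candidate selects
\[
(\pi_F+o(1))(n/r)^{v(F)-2}|Q|=(\theta_0+o(1))|\cA|
\]
members. Choose $\theta<\theta_0$, $z$ and $\gamma$ with
\[
(1-z)\theta-\gamma\ge\frac{1+\varepsilon/4}{1+\varepsilon/2}\,\theta_0,
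\]
take $\eta$ from Lemma~\ref{transfer}, and put
\[
\mu=\max\Big\{\frac{1+\varepsilon/2}{\theta_0}|Q|\log(nd),\ m_0\Big\},\qquad \ell=\frac{C_1|Q|\log n}B .
\]
Choose $B$ so large that $\ell\le\mu$ and $z^{-\ell}\le(nd)^{\varepsilon|Q|/8}$. If $G$ is typical, then \eqref{cand} and the $F$-freeness of the candidate show that the system fails.

We check hypothesis (b). Fix a member $F'-e$ and a nonempty subset $J$ of its edges. Consider the other members $F''-e'$ that meet it exactly in $J$. According as $e'$ has zero, one or two ends in $V(J)$, their number is
\[
O\big(|Q|n^{v(F)-2-v(J)}\big),\qquad O\big(\Delta(Q)n^{v(F)-1-v(J)}\big),\qquad O\big(n^{v(F)-v(J)}\big).
\]
In the third case $e'=e$, and $J+e$ is a proper subgraph of $F'$. Let $\omega$ be the minimum of $n^{v(J')-2}p^{e(J')-1}$ over proper subgraphs $J'\subset F$ with at least two edges. Strict $2$-balance gives $\omega\ge n^{\Omega(1)}$. Since $n^{v(J)}p^{e(J)}\ge nd$, we obtain
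\begin{equation}\label{overlap}
\frac\Gamma{\mu_0^2}=O\Big(\frac1{nd}+\frac{\Delta(Q)}{|Q|d}+\frac1{|Q|\omega}\Big).
\end{equation}

{\bf Case 1:} $\mu>m_0$. By \eqref{thin} and \eqref{overlap}, $\mu\Gamma/\mu_0^2=O(B\delta)+o(1)$. We choose $\delta$ so that this is at most $\eta$. Also $\log(nd)=(2-1/m_2(F)+o(1))\log n+\log(p/p_F)$. So the definition of $p_F$ gives $\theta_0\mu_0\ge(1+\varepsilon-o(1))|Q|\log(nd)$ when $q=p$, and this inequality is trivial when $q=\eta$. Hence $\mu\le\mu_0$.

{\bf Case 2:} $\mu=m_0$. Then $p>1/L$ and $\mu=L^2$. Each of $\mu_0$, $d$ and $\omega$ is $\Omega(nL^{-e(F)})\gg L^2$, so (b) holds again.

By Lemma~\ref{transfer}, the probability that the system of some $Q$ fails is at most
\[
\sum_Qp^{|Q|}(nd)^{-(1+\varepsilon/8)|Q|}\le\sum_{i\ge1}(nd)^{-\varepsilon i/8}=o(1).
\]
\end{proof}

It remains to consider $p$ close to $1$. We do this in a form that also serves for Theorem~\ref{bounded}. Say that $F$ has \emph{type $g$} if adding a star with $g$ edges inside one part of a large $T_{m,r}$ creates a copy of $F$, and so does adding a matching with $g$ edges there. In that case $F-y_0$ is $r$-colorable for some $y_0$. Color-critical graphs have type $1$. Note that a graph with more than $2(g-1)^2$ edges contains a star or a matching with $g$ edges.

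\begin{lemma}\label{dense}
Let $F$ have type $g$. There is $\varepsilon_0>0$ such that, for $p>1-\varepsilon_0$, whp every candidate has $|I|\le4r(g-1)^2$.
\end{lemma}

\begin{proof}
Whp $G$ is tame and each vertex has at most $2\varepsilon_0n$ non-neighbors. Suppose that a candidate has $|I|>4r(g-1)^2$. Put $c=1/(10re(F))$ and $U=\{v:d_D(v)\ge cn\}$. By \eqref{cand}, $|U|\le2C_1|I|/(cn)=o(n)$. A star or matching with $g$ edges in $I$ that lies in one part and avoids $U$ would extend greedily, outside $U$, to a copy of $F$ in $H$. So at least half of the edges of $I$ meet $U$.

Some vertex $v$ therefore has $d_I(v)\ge c'n$, where $c'=c/(4C_1)$. It has at least $c'n$ neighbors in $H$ in every part. Choose $v(F)$ of them at random from each part. A given crossing pair among the chosen vertices is missing from $H$ with probability at most $2\varepsilon_0/c'+o(1)$. For small $\varepsilon_0$ there is a choice with no missing pair, and together with $v$ it contains $F$. This is a contradiction.
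\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}(i).}
A spectral extremal subgraph $H$ has $\df(H)\le0$. By Lemma~\ref{stab}, for a suitable $\zeta$ it is whp either $r$-partite or a candidate. Lemma~\ref{dense} with $g=1$ and Lemma~\ref{none} exclude the second possibility. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem~\ref{main}(ii).}
Take $a=\varepsilon$, and note that $m_0=1$. Suppose that $G$ is tame and has an $r$-partite spectral extremal subgraph. Then $G_\sigma$ is spectral extremal for some $\sigma\in\cC_0(G)$. By Lemma~\ref{low}, its Perron vector has all entries at least $\frac12$. So \eqref{ray} shows that
\begin{equation}\label{sat}
G_\sigma+e\text{ contains }F\text{ for every internal edge }e\in G .
\end{equation}

Put $t=\log^4n$. Call a pair \emph{firm} if it is crossing for all cuts in $\cC_{2t}(G)$ or for none of them. Call $e\in G$ \emph{plain} if
\begin{itemize}
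\item $e$ and all edges of the copies of $F$ in $G$ through $e$ are firm, and
\item at most $\log^3n$ copies of $F$ in $G$ share an edge with a copy through $e$.
\end{itemize}

We claim that whp all but $o(nd)$ edges are plain. Let $J$ be a fixed edge or copy of $F$ in $K_n$. Conditioned on $J\subseteq G$, the graph $G$ is distributed as $G''\cup J$ with $G''=G(n,p)$. If it is tame, then $\cC_{2t}(G)\subseteq\cC_{3t}(G'')$. By Lemma~\ref{patterns} with $|X|=2$, the conditional probability that $G$ is tame and some edge of $J$ is not firm is $O(tL^{-1/3})$. Since $p\le p_F$, the expected number of copies of $F$ is $O(nd\log n)$. The expected number of pairs of copies that share an edge is
\[
O\Big(\sum_{\emptyset\ne J'\subseteq F}n^{2v(F)-v(J')}p^{2e(F)-e(J')}\Big)=O(nd\log^2n).
\]
The claim now follows from Markov's inequality.

By Lemma~\ref{flat}(c), every cut of a tame graph has at least $nd/(3r)$ internal edges. Let $\mathcal E$ be the set of tame graphs $G$ with a cut $\sigma\in\cC_0(G)$ that satisfies \eqref{sat} and has at least $nd/(4r)$ plain internal edges. It suffices to prove that $\PP(\mathcal E)=o(1)$.

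Take $G\in\mathcal E$, such a cut $\sigma$, and a plain internal edge $e$. Choose a maximal collection of edge-disjoint graphs $A_1,\dots,A_j\subseteq G_\sigma$ with $A_i+e\cong F$, and put $G'=G\setminus\bigcup_iA_i$. Only $O(\log^3n)$ edges are removed, so
\[
\sigma\in\cC_t(G')\subseteq\cC_{2t}(G).
\]
Call $e'\in G'$ \emph{free} if, for every $\sigma'\in\cC_t(G')$, it is internal and $G'_{\sigma'}+e'$ is $F$-free. This notion depends only on $G'$. The edge $e$ is free, by firmness and maximality. By \eqref{sat}, every free edge lies in a copy of $F$ in $G$ that uses a removed edge. Hence $G'$ has at most $e(F)\log^3n$ free edges.

Fix in advance a cut $\sigma_{G'}\in\cC_0(G')$ for every graph $G'$. In our situation its parts have size $(1/r+o(1))n$. By firmness, $e$ is internal and all the $A_i$ are crossing for this cut. So, given $G'$ and $e$, the $A_i$ come from a list of $(\pi_F+o(1))(n/r)^{v(F)-2}$ graphs. The triple $(G',e,\{A_1,\dots,A_j\})$ determines $G$, and $\PP(G)=\PP(G')(p/(1-p))^{(e(F)-1)j}$. Summing over all triples gives
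\[
\frac{nd}{4r}\,\PP(\mathcal E)\le e(F)\log^3n\cdot\exp\Big((1+o(1))\Big(\frac p{p_F}\Big)^{e(F)-1}\Big(2-\frac1{m_2(F)}\Big)\log n\Big).
\]
If $p\ge p_F/\log n$, then $nd=n^{2-1/m_2(F)+o(1)}$ and the right side is at most $(nd)^{1-\varepsilon+o(1)}$. For smaller $p$ it is $O(\log^3n)$. In both cases $\PP(\mathcal E)=o(1)$. $\blacksquare$

\section{The Proofs of Theorems~\ref{bounded} and~\ref{fan}}

\noindent{\bf Proof of Theorem~\ref{bounded}.}
By the Erd\H{o}s--Stone theorem $\chi(F)=r+1$, and $F$ has type $g$ for any constant $g$ that exceeds $\mathrm{ex}(n,F)-e(T_{n,r})$ for all large $n$. Also $p\gg n^{-1/m_2(F)}$. An $r$-partite spectral extremal subgraph equals some $G_\sigma$, by Lemma~\ref{low}. So by Lemma~\ref{stab} and \eqref{cand}, it suffices to exclude candidates with $|I|\ge16rg^2$. By Lemma~\ref{dense} we may assume that $p\le1-\varepsilon_0$.

Apply Lemma~\ref{high} and take $Q$ as in \eqref{thin} with $B=1$. If necessary, add edges of $I$ inside $V_1$ so that $|Q|\ge8g^2$. We claim that there are a star or matching $Y$ with $g$ edges and a random embedding of $Y$ into $Q$ such that
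\begin{itemize}
\item each vertex of $Y$ has any given image with probability $O(\Delta(Q)/|Q|)$;
\item each two vertices of $Y$ have given images with probability $O(\sqrt n/|Q|)$.
\end{itemize}
Suppose first that half of the edges of $Q$ meet vertices of $Q$-degree at least $\sqrt n$. Choose such a vertex with probability proportional to its degree, and then choose $g$ distinct neighbors of it uniformly. Otherwise, half of the edges form a graph of maximum degree below $\sqrt n$. In it we greedily find $|Q|/(4g)$ edge-disjoint stars or matchings with $g$ edges, and we choose uniformly among those of the more frequent kind. In both cases the two bounds hold.

Since $F$ has type $g$, there is a properly $r$-colored graph $F_0$ with at most $e(F)$ edges such that $V(Y)$ lies in its first color class and $F\subseteq F_0\cup Y$. We may assume that $F_0$ has at most $v(F)$ vertices outside $Y$. Extend the random embedding of $Y$ to a uniformly random injection $\psi$ of $V(F_0)$, and condition on $\psi(F_0)\cap Q=\emptyset$. Every edge of $F_0$ has an end outside $Y$, so this event has probability $1-o(1)$.

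By repeating members, we can make $\psi(F_0)$ a uniform member of a family $\cA$. Take $R=V(Q)$ and $\sigma_0\equiv1$. Hypothesis (a) of Lemma~\ref{transfer} holds, and $\sigma$ selects at least a fraction $\theta=(3r)^{-v(F)}$ of the members.

In \eqref{collision}, distinguish whether $J$ covers zero, one or at least two vertices of $Y$. Using $p^{e(J)}\ge n^{-1/3}$ when $J$ is not a single edge, we get
\[
\frac{\mu_0+\Gamma}{\mu_0^2}=O\Big(\frac1{nd}+\frac{\Delta(Q)}{|Q|d}+\frac1{|Q|n^{1/6}}\Big).
\]
Take $z=\frac12$, $\gamma=\theta/4$, $\ell=C_1|Q|\log n$ and $\mu=\max\{C_2|Q|\log n,m_0\}$, where $C_2$ is a large constant. Hypothesis (b) holds if $\delta$ is small enough. So each system fails with probability at most $n^{-3|Q|}$, and whp none of them fails. But a candidate in a typical graph makes its system fail, since it is $F$-free. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem~\ref{fan}(i).}
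Here $r=2$ and $m_2(F_k)=2$. Let $H$ be spectral extremal, and define $\sigma$, $I$ and $D$ as before. By Lemma~\ref{stab}, \eqref{cand} holds. All the claims below hold whp, simultaneously for all $H$.

\medskip
{\bf Claim 1}: One part contains a matching of at least $|I|/(256k)$ edges of $I$.

Let $U=\{v:d_I(v)\ge16k\}$, so that $|U|\le|I|/(8k)$. Let $I_0$ be the set of edges of $I$ that avoid $U$. If $|I_0|\ge|I|/4$, we find the matching greedily. Suppose that $|I_0|<|I|/4$.

For each $v\in U$, the graph $H[N_H(v)]$ has no matching of size $k$, so it has a vertex cover of fewer than $2k$ vertices. Delete the edges from each $v\in U$ to its cover, and delete $I_0$. We remove at most $|I|/2$ edges. The resulting graph $H'$ is triangle-free, because every triangle of $H$ contains an edge of $I$. Moreover, $|I|/2\le\iota(H')\le|I|$ and $\df(H')\le K^2\iota(H')$. So $H'$ is a candidate for $K_3$, contrary to Lemma~\ref{none}.

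\medskip
{\bf Claim 2}: Each part contains at most $f_k$ edges of $I$, and $|D|=O(1)$.

We use Lemma~\ref{transfer} with $h=2k$, $s=1$, $\theta=\frac13$, $z=\frac12$ and $\gamma=\frac1{12}$. Let $R_1,\dots,R_i$ be disjoint $2k$-sets whose union $R$ has at most $\eta n/2$ vertices, and take $\sigma_0\equiv1$ and $Q=\emptyset$. The members are the stars joining a vertex outside $R$ to one of the sets $R_j$. Here $\Gamma=0$. Take $\mu=\mu_0\ge\frac1216^ki\log n$ and $\ell=i\log n$. The probability that one of these systems fails is at most
\[
\sum_{i\ge1}n^{2ki}\,n^{i}\,n^{-16^ki/24}=o(1).
\]

Suppose that some part contains a matching of size $k$ in $I$. By Claim 1, one part contains $i$ vertex-disjoint such matchings, with $i\ge1$, $i=\Omega(|I|)$ and $2ki\le\eta n/2$. Their system does not fail. So by \eqref{cand}, the vertices of one of the matchings have a common neighbor in $G_\sigma\setminus D$. This gives $F_k\subseteq H$, a contradiction. Claim 1 and \eqref{cand} now give $|I|+|D|=O(1)$.

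Suppose next that $I$ contains a star with $k$ edges. Extend its vertex set to a $2k$-set in the same part. Applying the case $i=1$ repeatedly, and adding the edges found to $D$ each time, we obtain $k$ common neighbors of this set in $H$. Again $F_k\subseteq H$. Hence in each part $I$ has maximum degree and matching number below $k$, and Claim 2 follows.

\medskip
{\bf Claim 3}: Every entry of a Perron vector $\bx$ of $H$ is at most $1+o(1)$.

Fix $0<\delta<\frac14$ and a vertex $v$. Take $R=\{v\}$, $\sigma_0(v)=1$ and $Q=\emptyset$. Let the members be the $n-1$ pairs containing $v$, each selected when it is internal. Apply Lemma~\ref{transfer} with
\[
\mu=(n-1)p,\quad\theta=\tfrac12-\delta,\quad z=1-\delta,\quad\gamma=\delta^2/4,\quad\ell=(\theta-\delta)\mu .
\]
Since $-\log z\le\delta+\delta^2$, the system fails with probability at most $e^{-\delta^2\mu/4}$. So whp every vertex has more than $(\frac12-2\delta)\mu$ neighbors in $G$ in its own part of $\sigma$. (For maximum cuts this was proved in \cite{HSZ}.) As $\delta$ is arbitrary, $\Delta(H)\le(\frac12+o(1))d\le(1+o(1))\lambda(H)$. Lemmas~\ref{flat}(a) and~\ref{stab} now give, entrywise,
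\[
\bx=\Big(\frac{A(H)}{\lambda(H)}\Big)^{j_0}\bx\le\Big(\frac{A(H)}{\lambda(H)}\Big)^{j_0}\one+3^{j_0}M^{j_0}|\bx-\one|\le(1+o(1))\one .
\]
This proves Claim 3.

\medskip
By Lemma~\ref{low}, an $r$-partite subgraph with $\df=O(1)$ has all Perron entries at least $1-o(1)$. Applying \eqref{ray} first to $H$ and then to $H\setminus I$, we obtain
\begin{equation}\label{fanupper}
\Lambda(H)\le\Lambda(H\setminus I)+|I|+o(1)\le b(G)+|I|-|D|+o(1).
\end{equation}

For a matching lower bound, let $Y$ be a graph with $f_k$ edges, no isolated vertices, and maximum degree and matching number below $k$. Every nonempty $J\subseteq Y$ has $n^{v(J)}p^{e(J)}\ge n^{3v(J)/4}\ge n^{3/2}$. By Lemma~\ref{tools}(a) and a union bound, whp every set of at least $n/4$ vertices contains a copy of $Y$.

Take $\sigma^*\in\cC_0(G)$ and a copy $Y_1$ in its first part. The vertices of $Y_1$ have only $o(n)$ neighbors. So the second part contains a copy $Y_2$ with no edge of $G$ between $Y_1$ and $Y_2$. Put $H^*=G_{\sigma^*}\cup Y_1\cup Y_2$. A triangle of $H^*$ through a vertex $v$ of $Y_i$ uses an edge of $Y_i$ at $v$. A triangle through any other vertex uses an edge of the copy in the opposite part. Hence $H^*$ is $F_k$-free, and \eqref{ray} gives
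\[
\Lambda(H)\ge\Lambda(H^*)\ge b(G)+2f_k-o(1).
\]
Comparing with \eqref{fanupper}, we get $|I|-|D|\ge2f_k$. By Claim 2, $D=\emptyset$ and each part contains exactly $f_k$ edges. $\blacksquare$

\medskip
\noindent{\bf Proof of Theorem~\ref{fan}(ii).}
Fix a positive integer $s$. We first show that whp some set $X$ induces exactly $s$ disjoint triangles, while no vertex has $2k$ neighbors in $X$.

Take $\lfloor n^{1/4}\rfloor$ disjoint blocks of $\lfloor n^{2/3}\rfloor$ vertices, with union $U$, and expose $G[U]$. By Chebyshev's inequality, the number of copies of $sK_3$ in a given block is whp asymptotic to its mean. In expectation, only a fraction $O(p+|U|p^{2k})=o(1)$ of them span an extra edge or contain $2k$ neighbors of a vertex of $U$. So whp at least half of the blocks contain a copy with neither defect. Choose one in each such block and expose the remaining edges. Independently for each chosen copy, with probability $(1-O(p^{2k}))^n=n^{-o(1)}$ no vertex outside $U$ has $2k$ neighbors in it. Thus $X$ exists whp.

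Take $\sigma^*\in\cC_0(G)$ and add to $G_{\sigma^*}$ one internal edge from each of the $s$ triangles. In a copy of $F_k$ in the new graph, each triangle would contain a different added edge. If the center lay outside $X$, it would have $2k$ neighbors in $X$. If it lay in $X$, then $X$ would span an extra edge, since $k\ge2$. So the new graph is $F_k$-free. By Lemma~\ref{low}, \eqref{ray} and Lemma~\ref{flat}(b), every spectral extremal $H$ satisfies
\[
b(G)+s/4\le\Lambda(H)\le b(G)+K^2\iota(H).
\]
Taking $s>4K^2C$ gives $\iota(H)>C$. $\blacksquare$

\end{document}
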